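\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fin}{\hfill$\diamond$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\title{\large WHEN A ONE-SIDED ERROR YIELDS A DIRICHLET FORM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small
\noindent{\bf Abstract.} Bouleau proved that an approximation of a random variable $Y$
yields a Dirichlet form as soon as its symmetric bias operator exists. We extend his
theorem to the theoretical bias, the practical bias and all their barycentres, under a
necessary and sufficient condition. Such a bias yields a semi-Dirichlet form, for some
finite reference measure, if and only if its bilinear form is bounded on the test
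functions of bounded supremum and bounded asymptotic variance. In the symmetric case the
condition is automatic. The reference measure is produced by a Grothendieck inequality
for the algebra of test functions. It can be taken equivalent to the law of $Y$ when the
error is local or preserves this law. In the latter case the bias extends to the
generator of a Markov semigroup.

\medskip\noindent{\it Contents

I. Bias forms

\hspace{.5cm} 1. The main theorem

\hspace{.5cm} 2. A Grothendieck inequality

\hspace{.5cm} 3. Demonstration of the main theorem

\hspace{.5cm} 4. Back to the law of $Y$

II. Examples

III. Conclusive comments.}}

\bigskip\noindent{\Large\sf I. Bias forms.}

\head{I.1. The main theorem.}

Let $Y$ be a random variable with values in $(E,{\cal F})$ and law $m$, and let $Y_n$ be
approximations of $Y$ on the same probability space. As in Bouleau [1], we fix numbers
$\alpha_n>0$ and an algebra $\cD$ of bounded measurable functions which contains the
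constants and is dense in $L^2(m)$. We take $\cD$ real and put
$\Delta_n\varphi=\varphi(Y_n)-\varphi(Y)$. For $\theta\in[0,1]$ consider the hypothesis
$$
({\rm H}_\theta)\quad\left\{\begin{array}{l}
\forall\varphi\in\cD\mbox{ there is }A[\varphi]\in L^1(m)\mbox{ such that }\forall\chi\in\cD\\[2pt]
\lim_n\alpha_n\EE\big[\Delta_n\varphi\,\big((1-\theta)\chi(Y)-\theta\chi(Y_n)\big)\big]
=\int A[\varphi]\chi\,dm.
\end{array}\right.
$$
The values $\theta=0,1,\frac12$ give hypotheses (H1), (H2), (H3) of [1], with $L^1$ in
place of $L^2$. The operator $A$ is then the theoretical, the practical and the symmetric
bias operator.

Theorem 1 of [1] treats $\theta=\frac12$. It states that the limit form is closable, that
its closure is a Dirichlet form with a square field operator, and that it is local if and
only if
$$
({\rm Loc})\qquad\lim_n\alpha_n\EE[(\Delta_n\varphi)^4]=0\quad\forall\varphi\in\cD.
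$$
We shall determine, for every $\theta$, when such conclusions hold.

Let $K$ be the spectrum of the uniform closure of $\cD$, with its Baire $\sigma$-field.
It is compact and $\cD$ is dense in $C(K)$. We carry all measures from $E$ to $K$ by
evaluation. Since $\cD$ is dense in $L^2(m)$, this does not change the spaces $L^p(m)$.
On $K\times K$ put
$$
J_n=\alpha_n\big((1-\theta)\,{\rm law}(Y,Y_n)+\theta\,{\rm law}(Y_n,Y)\big),
\qquad\delta\varphi(x,y)=\varphi(y)-\varphi(x).
$$
Under $({\rm H}_\theta)$ we define the {\it bias form}
\begin{equation}
\cB[\varphi,\chi]=-\int A[\varphi]\chi\,dm=-\lim_n\int\delta\varphi\;\chi(x)\,dJ_n
\end{equation}
and $\Gamma[\varphi]=A[\varphi^2]-2\varphi A[\varphi]$. Since
$\delta(\varphi^2)-2\varphi(x)\delta\varphi=(\delta\varphi)^2$, we have
\begin{equation}
2\cB[\varphi,\varphi\chi]-\cB[\varphi^2,\chi]=\int\Gamma[\varphi]\chi\,dm
=\lim_n\int(\delta\varphi)^2\chi(x)\,dJ_n .
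\end{equation}
Thus $\Gamma[\varphi]\geq0$, and the asymptotic variance exists:
\begin{equation}
\cE[\varphi]=\frac12\int\Gamma[\varphi]\,dm=\lim_n\frac12\int(\delta\varphi)^2dJ_n
=\lim_n\frac{\alpha_n}2\EE[(\Delta_n\varphi)^2].
\end{equation}
We use the same letters for the polarized forms. The functional
$\ell(\varphi)=\cB[\varphi,1]$ is the limit of $(2\theta-1)\alpha_n\EE[\Delta_n\varphi]$.
It vanishes if $\theta=\frac12$ or if $Y_n$ has law $m$. We have $\cB[1,\cdot]=0$ and
\begin{equation}
\cB[\varphi,\chi]+\cB[\chi,\varphi]=2\cE[\varphi,\chi]+\ell(\varphi\chi).
\end{equation}

Put $N(\varphi)=\|\varphi\|_\infty+\cE[\varphi]^{1/2}$, where $\|\cdot\|_\infty$ is the
supremum on $K$. Our condition, which involves no reference measure, is
$$
({\rm S})\qquad\exists C\quad|\cB[\varphi,\chi]|\leq C\,N(\varphi)N(\chi)
\quad\forall\varphi,\chi\in\cD.
$$
For a finite measure $\nu$ on $K$ write $\|\varphi\|_\nu^2=\int\varphi^2d\nu$ and
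$\cE_\nu[\varphi]=\cE[\varphi]+\|\varphi\|^2_\nu$. We call $\nu$ {\it adapted} if
$\nu\geq m$ and, for some constants $c,C,\lambda>0$ and all $\varphi,\chi\in\cD$,
\begin{equation}
\cB[\varphi,\chi]^2\leq C\,\cE_\nu[\varphi]\,\cE_\nu[\chi],\qquad
\cB[\varphi,\varphi]+\lambda\|\varphi\|^2_\nu\geq c\,\cE_\nu[\varphi].
\end{equation}

\head{Theorem 1.}{\it Assume $({\rm H}_\theta)$. The following are equivalent.

(i) Condition {\rm(S)} holds.

(ii) For some finite measure $\nu$ on $K$, the form $\cB$ is lower bounded and sectorial
in $L^2(\nu)$: there are $\lambda,C\geq0$ such that
$q(\varphi)=\cB[\varphi,\varphi]+\lambda\|\varphi\|_\nu^2\geq0$ and
$\cB[\varphi,\chi]^2\leq Cq(\varphi)q(\chi)$ on $\cD$.

(iii) There is an adapted measure.

\noindent Moreover, for every adapted measure $\nu$:

a) $\cB$ and $\cE$ are closable in $L^2(\nu)$, and their closures have the same domain
$\DD_\nu$.

b) $(\cE,\DD_\nu)$ is a symmetric Dirichlet form and $(\cB,\DD_\nu)$ is a lower bounded
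semi-Dirichlet form. If $\ell=0$, then $(\cB,\DD_\nu)$ is a Dirichlet form.

c) $\Gamma$ extends continuously to a map $\DD_\nu\to L^1(m)$ and is the square field
operator of $\cB$: for bounded $u,v\in\DD_\nu$,
$$2\cB[u,uv]-\cB[u^2,v]=\int\Gamma[u]\,v\,dm.$$

d) $(\cB,\DD_\nu)$ is local, i.e.\ $\cB[u,v]=0$ whenever $uv=0$, if and only if
{\rm(Loc)} holds.}

\medskip
The terminology is that of [8], [10]. A lower bounded closed sectorial form is
{\it semi-Dirichlet} if $u\wedge a$ is in the domain and
$\cB[u\wedge a,u-u\wedge a]\geq0$ for all $u$ in the domain and all constants $a\geq0$.
It is {\it Dirichlet} if moreover it is positive and its transpose has the same property.

\head{Remark 1.} For $\theta=\frac12$ we have $\cB=\cE$, so $m$ is adapted, and a) to d)
are Theorem 1 of [1]. For the other values of $\theta$, property (ii) is part of the
definition of a semi-Dirichlet form. So (S) cannot be weakened, whatever the reference
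measure.\fin

\head{Comment.} The theory of non-symmetric forms [3], [8], [10] takes the sector
condition in a given $L^2$ space as an axiom. Stannat [14] dispenses with it for
divergence free square integrable drifts added to a symmetric diffusion (see also [7]).
Both situations satisfy (S). For symmetric forms, the idea of choosing the reference
measure after the form is due to Mokobodzki [9], and was developed by Hinz [5]. To our
knowledge, neither the equivalence above nor the next proposition has appeared before.

\head{I.2. A Grothendieck inequality.}

Grothendieck's theorem dominates a bounded bilinear form on $C(K)$ by an $L^2$ norm
(cf.\ [11]). It does not apply to $(\cD,N)$, which is only a subspace of the sum of
$C(K)$ and a Hilbert space. We adapt Krivine's use of Gaussian variables and tensor
powers [6].

\head{Proposition 1.}{\it Let $T$ be a bilinear form on $\cD$ with
$|T[\varphi,\chi]|\leq N(\varphi)N(\chi)$. There is a measure $\mu$ of mass $2$ on $K$
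such that}
$$|T[\varphi,\chi]|\leq20\,\cE_\mu[\varphi]^{1/2}\cE_\mu[\chi]^{1/2}
\quad\forall\varphi,\chi\in\cD.$$

\head{Proof.} For $\varphi,\chi\in\cD^d$, let $\|\varphi\|_\infty$ be the supremum of the
Euclidean norm of $\varphi$. Put $\cE[\varphi]=\sum\cE[\varphi_i]$ and
$T[\varphi,\chi]=\sum T[\varphi_i,\chi_i]$, and define $N(\varphi)$ as before. For two
such families,
$$|\delta(\varphi\otimes\psi)|\leq\|\varphi\|_\infty|\delta\psi|+\|\psi\|_\infty|\delta\varphi|,$$
so (3) gives $N(\varphi\otimes\psi)\leq N(\varphi)N(\psi)$. We first show that, for all $d$,
\begin{equation}
|T[\varphi,\chi]|\leq10\,N(\varphi)N(\chi)\qquad\forall\varphi,\chi\in\cD^d.
\end{equation}
By homogeneity it suffices to prove $|T[\varphi,\chi]|\leq10$ when
$N(\varphi),N(\chi)\leq r<1$. Put $t_k=T[\varphi^{\otimes k},\chi^{\otimes k}]$. If $\beta$
is a multi-index with $|\beta|=k$, the monomial $\varphi^\beta$ occurs $k!/\beta!$ times in
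$\varphi^{\otimes k}$. Hence $N(\varphi^\beta)\leq r^k\sqrt{\beta!/k!}$. It follows that
$|t_k|\leq(k+1)^dr^{2k}$, so $M=\sup_{k\geq1}|t_k|$ is finite.

Let $g$ be a standard Gaussian vector in $\mathbb{R}^d$, and $H_\beta$ the Hermite
polynomials, with $\EE[H_\beta(g)^2]=\beta!$. Consider the series
$$
s=\sum_{|\beta|\ {\rm odd}}(-1)^{(|\beta|-1)/2}\,\frac{H_\beta(g)}{\beta!}\,\varphi^\beta .
$$
It takes its values in the completion of $(\cD,N)$, to which $T$, $\cE$ and
$\|\cdot\|_\infty$ extend by continuity. It converges absolutely in mean square and
almost surely, because $\sum_k(k+1)^d/\sqrt{k!}<\infty$.

By the generating function of the $H_\beta$, the value of $s$ at $x\in K$ is
$e^{|\varphi(x)|^2/2}\sin(g\cdot\varphi(x))$. Thus $\|s\|_\infty\leq e^{1/2}$. Define $s'$
from $\chi$ in the same way. By orthogonality,
$$
\EE\big[\cE[s]\big]=\sum_{k\ {\rm odd}}\frac{\cE[\varphi^{\otimes k}]}{k!}\leq\sinh1,
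\qquad\EE\big[T[s,s']\big]=\sum_{k\ {\rm odd}}\frac{t_k}{k!}.
$$
The Cauchy--Schwarz inequality gives
$|\sum_{k\ {\rm odd}}t_k/k!|\leq(e^{1/2}+\sqrt{\sinh1})^2<7.5$.

This bound does not depend on $d$, so it applies to $\varphi^{\otimes j}$ and
$\chi^{\otimes j}$. It gives $|t_j|\leq7.5+(\sinh1-1)M$ for every $j\geq1$. Therefore
$M\leq7.5/(2-\sinh1)<10$, which proves (6).

Now we use a standard consequence of the Hahn--Banach theorem. If every element of a
convex cone of continuous functions on a compact space has a nonnegative maximum, then
some probability measure gives each of them a nonnegative integral. By (6), this applies
on $K\times K$ to the functions
$$
|\varphi(x)|^2+|\chi(y)|^2+\cE[\varphi]+\cE[\chi]-\tfrac1{10}T[\varphi,\chi],
\qquad\varphi,\chi\in\cD^d,\ d\geq1.
$$
Let $\mu$ be the sum of the two marginals of the resulting probability. Then
$T[\varphi,\chi]\leq10(\cE_\mu[\varphi]+\cE_\mu[\chi])$ on $\cD$. Replace $(\varphi,\chi)$
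by $(\pm t\varphi,\chi/t)$ and optimize in $t$.\fin

\head{I.3. Demonstration of the main theorem.}

The polynomial contractions in the following lemma are borrowed from [1].

\head{Lemma 1.}{\it Let $\sigma$ be a finite measure on $K$. Suppose that
$\cE[\psi_k,\varphi]\to0$ for all $\varphi\in\cD$ whenever $\psi_k\in\cD$,
$\sup_kN(\psi_k)<\infty$ and $\|\psi_k\|_\sigma\to0$. Then $\cE$ is closable in
$L^2(\sigma)$, and every $1$-Lipschitz function operates on its closure without
increasing $\cE$.}

\head{Proof.} On a compact interval, a $1$-Lipschitz function $\tau$ is a uniform limit of
$1$-Lipschitz polynomials, for instance its Bernstein polynomials. By (3), composition
with such a polynomial does not increase $\cE$.

Let $(\varphi_k)$ be $\cE$-Cauchy with $\|\varphi_k\|_\sigma\to0$. Fix $p$, and let $\tau$
be the truncation at $\pm\|\varphi_p\|_\infty$. Choose such a polynomial $P_k$ within $1/k$
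of $\tau$ on an interval containing the range of $\varphi_k-\varphi_p$, and put
$$\psi_k=\varphi_p+P_k(\varphi_k-\varphi_p).$$
These functions are uniformly bounded. They satisfy $|\psi_k|\leq|\varphi_k|+1/k$ and
$\cE[\psi_k-\varphi_p]\leq\cE[\varphi_k-\varphi_p]$. By hypothesis
$\cE[\varphi_p]=\lim_k\cE[\varphi_p-\psi_k,\varphi_p]$. Hence
$\cE[\varphi_p]\leq\limsup_k\cE[\varphi_k-\varphi_p]$, which tends to $0$ as
$p\to\infty$. This is closability.

Finally let $\varphi_k\to u$ in the closure, and let $\tau$ be $1$-Lipschitz. Choose $P_k$
within $1/k$ of $\tau$ on an interval containing the range of $\varphi_k$. Then
$P_k(\varphi_k)\to\tau(u)$ in $L^2(\sigma)$, and we conclude by lower
semicontinuity.\fin

\head{Demonstration of Theorem 1.}

{\it (i) implies (iii).} Proposition 1 gives a measure $\mu$ for which the first
inequality of (5) holds. By (S), $|\ell(\psi)|\leq CN(\psi)$. For $\varphi\in\cD^d$, (3)
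gives $N(|\varphi|^2)\leq\|\varphi\|_\infty^2+2\|\varphi\|_\infty\cE[\varphi]^{1/2}$.
Therefore
$$
-\ell(|\varphi|^2)\leq\cE[\varphi]+\kappa\|\varphi\|_\infty^2,\qquad\kappa=C+C^2.
$$
Apply the Hahn--Banach argument to the functions
$\kappa|\varphi(x)|^2+\cE[\varphi]+\ell(|\varphi|^2)$. It gives a measure $\mu'$ of mass
$\kappa$ with $-\ell(\varphi^2)\leq\cE_{\mu'}[\varphi]$ on $\cD$. By (4),
$\cB[\varphi,\varphi]\geq\frac12\cE[\varphi]-\frac12\|\varphi\|_{\mu'}^2$. So $m+\mu+\mu'$
is adapted.

\smallskip
{\it (iii) implies (ii)} immediately.

\smallskip
{\it (ii) implies (i).} By (4) and $q\geq0$, we have
$\ell(\varphi^2)\geq-\kappa N(\varphi)^2$ for some constant $\kappa$. Let $N(\psi)<1$ and
take $\varphi=1\pm\psi$. We get $|\ell(\psi)|\leq2\kappa+\frac12|\ell(\psi^2)|$, and by
iteration
$$|\ell(\psi)|\leq4\kappa+2^{-k}|\ell(\psi^{2^k})|.$$
Put $r=\|\psi\|_\infty<1$. Taylor's formula in (1) gives
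$$|\ell(\psi^p)|\leq p\,r^{p-1}\|A[\psi]\|_{L^1(m)}+p^2r^{p-2}\cE[\psi],$$
which tends to $0$ as $p\to\infty$. Thus $|\ell|\leq4\kappa N$. By (4), $q$ is bounded by a
multiple of $N^2$, and the sector inequality gives (S).

\smallskip
From now on $\nu$ is adapted.

\smallskip
a) Let $(\psi_k)$ be as in Lemma 1, with $\sigma=\nu$. It is bounded in the abstract
Hilbert completion of $(\cD,\cE_\nu)$, to which (5) extends. Let $w$ be a weak limit
point. Then $\|w\|_\nu=0$. Since $m\leq\nu$, dominated convergence in (1) gives
$\cB[\varphi,w]=0$ for all $\varphi\in\cD$. Hence $\cB[w,w]=0$, and $w=0$ by (5). So
Lemma 1 applies: $\cE$ is closable and its closure is a Dirichlet form. By (5), $\cB$ is
closable with the same domain.

We record four facts about the Hilbert space $\DD_\nu$.

(F1) A sequence which converges in $L^2(\nu)$ and has bounded energy converges weakly in
$\DD_\nu$.

(F2) A bounded $u\in\DD_\nu$ is the strong limit of a uniformly bounded sequence of $\cD$,
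which can be taken nonnegative if $u\geq0$. Indeed, use $P_k(\varphi_k)+1/k$ from the end
of Lemma 1, with a truncation $\tau$ such that $\tau(u)=u$. This sequence converges weakly,
and the upper limit of its energies is at most $\cE[u]$. Consequently the bounded elements
form an algebra. Products of uniformly bounded, strongly convergent sequences converge
weakly.

(F3) If $\varphi\in\cD^d$ and $F\in C^1(\mathbb{R}^d)$, then $F(\varphi)\in\DD_\nu$ and
$\cE[F(\varphi)]=\lim_n\frac12\int(\delta F(\varphi))^2dJ_n$. To see this, approximate $F$
by polynomials in the $C^1$ norm on a cube.

(F4) Let $u\geq0$ be a bounded element of $\DD_\nu$, and put
$u_\varepsilon=\sqrt{u+\varepsilon}-\sqrt\varepsilon$. Then $u_\varepsilon\in\DD_\nu$
vanishes where $u$ does. Moreover $u_\varepsilon^2\to u$ weakly, since
$t\mapsto(\sqrt{t+\varepsilon}-\sqrt\varepsilon)^2$ is $1$-Lipschitz on $\mathbb{R}_+$.

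\smallskip
c) The map $\Gamma$ is quadratic and positive, with
$\|\Gamma[\varphi]\|_{L^1(m)}=2\cE[\varphi]$. So it extends by continuity. In (2), let
first $\varphi\to u$ and then $\chi\to v$ as in (F2). In each term at least one argument of
$\cB$ converges strongly and the other weakly, so the identity passes to the limit. In the
same way (4) extends to bounded elements, and
$\cB[\varphi,v]=-\int A[\varphi]v\,dm$ for $\varphi\in\cD$ and bounded $v$.

\smallskip
b) Let $u,v\geq0$ be bounded with $uv=0$. By c),
$\cB[u_\varepsilon^2,v]=-\int\Gamma[u_\varepsilon]v\,dm\leq0$. Then (F4) gives
\begin{equation}
\cB[u,v]\leq0\qquad(u,v\geq0,\ uv=0).
\end{equation}
Truncating one argument at a time removes the assumption of boundedness. Since
$\cB[1,\cdot]=0$,
$$\cB[u\wedge a,u-u\wedge a]=-\cB[(u-a)^-,(u-a)^+]\geq0 .$$
If $\ell=0$, then $\cB[u,u]=\cE[u]\geq0$ and $\cB[\cdot,1]=0$. So the same computation
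applies to the transpose.

\smallskip
d) It suffices to consider bounded $u,v\geq0$ with $uv=0$. By (4) and (7), the numbers
$\cB[u,v]$ and $\cB[v,u]$ are nonpositive and their sum is $2\cE[u,v]$. So $\cB$ is local
if and only if $\cE$ is.

Assume (Loc). By the Cauchy--Schwarz inequality,
$\int(\delta\varphi)^2|\delta\chi|\,dJ_n\to0$. Expand $\delta(\varphi^2)\delta(\chi^2)$ and
use (2). This gives
\begin{equation}
\cE[u^2,v^2]=2\int uv\,\Gamma[u,v]\,dm
\end{equation}
on $\cD$, and then for all bounded $u,v\in\DD_\nu$ by (F2). If $u,v\geq0$ and $uv=0$, we
get $\cE[u_\varepsilon^2,v_\eta^2]=0$. Hence $\cE[u,v]=0$ by (F4).

Conversely, let $\cE$ be local and $\varphi\in\cD$. If $F,G\geq0$ are $C^1$ and $FG=0$,
then (F3) gives $\int F(\varphi(x))G(\varphi(y))\,dJ_n\to0$. Finitely many such products
dominate the indicator of $\{|\delta\varphi|\geq\eta\}$. Hence
$J_n(|\delta\varphi|\geq\eta)\to0$ and
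$\limsup_n\int(\delta\varphi)^4dJ_n\leq2\eta^2\cE[\varphi]$ for every $\eta>0$. This is
(Loc).\fin

\head{I.4. Back to the law of $Y$.}

The measure given by the Hahn--Banach theorem may be singular, and need not live on $E$.
We now replace it by a measure equivalent to $m$ whenever this is possible. Consider the
following condition on the marginal laws:
$$
({\rm M})\qquad\exists k\in L^1(m)\quad\ell(\varphi)=\int k\varphi\,dm
\quad\forall\varphi\in\cD.
$$
For $\theta=0$ it is the $L^1$ version of the condition $1\in\cD(\overline A^*)$ discussed
in Remark 1 of [1].

\head{Theorem 2.}{\it Assume $({\rm H}_\theta)$ and {\rm(S)}.

a) There is an adapted measure equivalent to $m$ if and only if $\cE$ is closable in
$L^2(m)$.

b) This is the case under {\rm(M)}, and also under {\rm(Loc)}. The closure $(\cE,\DD)$ in
$L^2(m)$ is then a Dirichlet form. Under {\rm(Loc)} it is local, with square field
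operator $\Gamma$.}

\head{Demonstration.} Let $\nu$ be adapted, and let $\cN$ be the set of bounded
$w\in\DD_\nu$ which vanish $m$-a.e. It is a lattice, and an ideal in the algebra of bounded
elements. For $w\in\cN$ we have $\cB[\varphi,w]=-\int A[\varphi]w\,dm=0$ on $\cD$. So, by
density and (4),
\begin{equation}
\cB[\cdot,w]=0,\qquad2\cE[w]+\ell(w^2)=0 .
\end{equation}
Let (T) denote the property that $\cE=0$ on $\cN$.

\smallskip
1) {\it {\rm(T)} is equivalent to closability in $L^2(m)$.} Closability clearly implies
(T). Conversely, let $(\psi_k)$ be as in Lemma 1, with $\sigma=m$. It is bounded in
$\DD_\nu$ and its weak limit points lie in $\cN$. So under (T) the lemma applies, and the
closure is a Dirichlet form. If $\nu$ is equivalent to $m$, then $\cN=\{0\}$ and (T) holds.

\smallskip
2) {\it Each of {\rm(M)} and {\rm(Loc)} implies {\rm(T)}.} Under (M), (F2) gives
$\ell(w^2)=\int kw^2dm=0$, and we use (9). Under (Loc), (8) gives $\cE[w^2]=0$ for all
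$w\in\cN$, and we apply (F4) to $w^+$ and $w^-$.

\smallskip
3) {\it Under {\rm(T)}, part of $\nu$ can be discarded.} By (9) and (F4), $\ell=0$ on
$\cN$. By (4), also $\cB[w,\cdot]=0$ for $w\in\cN$.

Let $K_0$ be the $\nu$-essential union of the sets $\{w\neq0\}$, $w\in\cN$. A uniformly
convergent series of nonnegative elements of $\cN$ gives $w\in\cN$ with $K_0=\{w>0\}$. Then
$e=1_{K_0}=\lim_j(jw)\wedge1$ belongs to $\cN$. Since $e\varphi\in\cN$, replacing $\varphi$
by $(1-e)\varphi$ changes neither $\cE$ nor $\cB$. Therefore (5) holds for the measure
$(1-e)\nu$.

\smallskip
4) {\it The rest of $\nu$ can be swept onto $m$.} We claim that for each $\eta>0$ there is
a nonnegative $\rho\in L^1(m)$ with
\begin{equation}
\int\varphi^2(1-e)\,d\nu\leq\eta\,\cE[\varphi]+\int\varphi^2\rho\,dm
\quad\forall\varphi\in\cD.
\end{equation}
We use a maximum principle. Let $b$ be a coercive form on $\DD_\nu$ with
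$b[u^+,u^-]\leq0$ for all $u$. If $b[u,v]\geq0$ for all $v\geq0$, then $u\geq0$, as one
sees by taking $v=u^-$.

Let $h\geq0$ be bounded and vanish on $K_0$. For $t>0$, define $g\in\DD_\nu$ by
\begin{equation}
\cE[g,v]+t\int gv\,dm+\int gv\,d\nu=\int hv\,d\nu\quad\forall v\in\DD_\nu .
\end{equation}
The maximum principle gives $0\leq g\leq\|h\|_\infty$. Taking $v=e$, $v=1$ and $v=g$, we
find that $g=0$ on $K_0$, that $t\int g\,dm\leq\int h\,d\nu$, and that $g$ is bounded in
$\DD_\nu$ uniformly in $t$. As $t\to\infty$, every weak limit point of $g$ lies in $\cN$
and vanishes on $K_0$, so it is zero. Thus $\int g\,d\nu\to0$.

Next we use Picone's inequality, as in the proof of Hardy inequalities for Dirichlet
forms [2]:
$$\cE\big[g,\varphi^2/(g+\eta)\big]\leq\cE[\varphi].$$
For a nonnegative $g\in\cD$ it follows from (F3) and the elementary bound
$(G-G')(u^2/G-u'^2/G')\leq(u-u')^2$ for $G,G'>0$. It extends to our $g$ by (F2) and (F1).
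Taking $v=\eta\varphi^2/(g+\eta)$ in (11), we obtain
$$
\int\varphi^2h\,d\nu\leq\eta\,\cE[\varphi]+\int\varphi^2\,tg\,dm+\int\varphi^2h'\,d\nu,
\qquad h'=\frac{g(h+\eta)}{g+\eta}.
$$
The function $h'$ is nonnegative, bounded and zero on $K_0$. For large $t$ it satisfies
$\int h'd\nu\leq\frac12\int h\,d\nu$.

Start from $h=1-e$ and iterate, using $\eta2^{-j}$ at step $j\geq1$. The remainders tend to
zero, and the sum $\rho$ of the successive functions $tg$ has integral at most $2\nu(K)$.
This proves (10). With $\eta=c/(2\lambda)$, step 3 and (10) show that $(1+\rho)m$ is
adapted.

\smallskip
5) Let $\nu$ now be adapted and equivalent to $m$. By (F1), and by (F2) in both spaces,
$\DD$ and $\DD_\nu$ have the same bounded elements. Under (Loc), the form $(\cE,\DD)$ is
therefore local by Theorem 1. Moreover
$$
2\cE[\varphi,\varphi\chi]-\cE[\varphi^2,\chi]
=\lim_n\int(\delta\varphi)^2\,\frac{\chi(x)+\chi(y)}2\,dJ_n=\int\Gamma[\varphi]\chi\,dm,
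$$
and this identity extends to bounded elements as before.\fin

When the error preserves the law of $Y$ asymptotically, the auxiliary measure can be
removed altogether.

\head{Theorem 3.}{\it Assume $({\rm H}_\theta)$, {\rm(S)} and $\ell=0$. There is a strongly
continuous Markov semigroup on $L^1(m)$ which preserves $m$ and whose generator extends
$A$. Its resolvent and the adjoint resolvent map $L^\infty(m)$ into $\DD$. It is the only
strongly continuous contraction semigroup on $L^1(m)$ whose generator extends $A$ and whose
adjoint resolvent has this property.}

\head{Demonstration.} By Theorem 2, take $\nu$ adapted and equivalent to $m$. For $t>0$ put
$b_t[u,v]=\cB[u,v]+t\int uv\,dm$. Since $\cB[u,u]=\cE[u]$, the form
$b_t+\varepsilon\langle\cdot,\cdot\rangle_\nu$ is coercive on $\DD_\nu$ for every
$\varepsilon>0$.

Let $0\leq f\leq1$. The Lax--Milgram theorem gives $u$ with
$$b_t[u,v]+\varepsilon\langle u,v\rangle_\nu=\int fv\,dm\quad\forall v\in\DD_\nu.$$
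By (7) and the maximum principle, $0\leq u\leq1/t$. Hence $\cE[u]\leq1/t$. A weak limit as
$\varepsilon\to0$ solves $b_t[u,v]=\int fv\,dm$. The solution is unique because
$b_t[u,u]\geq t\|u\|_m^2$. We denote it by $R_tf$, and extend $R_t$ linearly to
$L^\infty(m)$.

Since $\cB[\cdot,1]=0$, the transposed form gives in the same way an operator $R_t^*$, and
$\int(R_tf)\,h\,dm=\int f\,R_t^*h\,dm$. Thus $tR_t$ is Markov and preserves $m$, so it
extends to a contraction of $L^1(m)$. The resolvent equation follows from uniqueness. For
$\varphi\in\cD$ and bounded $h$,
$$\int\varphi h\,dm=b_t[\varphi,R_t^*h]=\int(t\varphi-A[\varphi])\,R_t^*h\,dm .$$
That is, $R_t(t\varphi-A[\varphi])=\varphi$. In particular $tR_t\to I$ strongly, and the
Hille--Yosida theorem provides the semigroup.

Let $G_t$ be the resolvent of another semigroup as in the statement. Then $v=G_t^*h$ is a
bounded element of $\DD$, hence of $\DD_\nu$. It satisfies
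$b_t[\varphi,v]=\int\varphi h\,dm$ on $\cD$. By density and uniqueness, $v=R_t^*h$.\fin

\bigskip\noindent{\Large\sf II. Examples.}

\head{II.1. Nearly exchangeable errors.}
Let $J_n^s$ be the symmetrization of $J_n$, and write $J_n=(1+r_n)J_n^s$ with $r_n$
antisymmetric. By (1) and (3),
$$
\cB[\varphi,\chi]-\cE[\varphi,\chi]
=-\lim_n\int\delta\varphi\;\frac{\chi(x)+\chi(y)}2\;r_n\,dJ_n^s .
$$
Hence $({\rm H}_\theta)$ implies (S) as soon as $\liminf_n\int r_n^2dJ_n^s<\infty$. For
$\theta=0$, this integral is comparable to $\alpha_n$ times the squared Hellinger distance
between the laws of $(Y,Y_n)$ and $(Y_n,Y)$.

For a jump kernel with symmetric and antisymmetric parts $k_s$ and $k_a$, Schilling and
Wang [13] obtain a semi-Dirichlet form when $\int k_a^2/k_s\,dy$ is bounded in $x$. The
condition above is the integrated version of theirs.

\head{II.2. Errors of diffusion type.}
On the torus $\mathbb{T}^d$, with $\cD=C^\infty$, let
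$$Y_\varepsilon=Y+\varepsilon Z(Y)+\sqrt\varepsilon\,T(Y)G .$$
Here $G$ is an independent standard Gaussian vector, $T$ is bounded and $Z\in L^2(m)$. With
speed $1/\varepsilon$, Taylor's formula gives (Loc) and $({\rm H}_0)$, where
$A=\sum a_{ij}\partial_i\partial_j+Z\cdot\nabla$ and $a=\frac12TT^t$.

Suppose there are an antisymmetric matrix field $h$ and a vector field $\beta$ such that
$$
(h\xi\cdot\zeta)^2\leq C(a\xi\cdot\xi)(a\zeta\cdot\zeta),\qquad
\int a\beta\cdot\beta\,dm<\infty,
$$
and $\sum_i\partial_i\big((a_{ij}+h_{ij})m\big)=(Z-a\beta)_j\,m$ for all $j$. Then
$$
\cB[\varphi,\chi]=\int\Big(\sum_{ij}(a_{ij}+h_{ij})\,\partial_j\varphi\,\partial_i\chi
-\chi\;a\beta\cdot\nabla\varphi\Big)dm,
$$
so (S) holds. Theorems 1 and 2 apply, without any ellipticity. Proposition 8 of [1]
corresponds to $h=0$.

Here is a case outside the earlier frameworks. Let $m$ be Lebesgue measure on
$\mathbb{T}^2$. Take $a_{11}=a_{22}=1$ and $a_{12}=s(x_1)$, where $|s|\leq\frac12$ and
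$s\notin H^1$. The above conditions hold with $h_{12}=-s$, for any $Z\in L^2$.

Hypothesis (H3) fails. Indeed, for $\varphi=\sin2\pi x_2$ and $\chi=f(x_1)\cos2\pi x_2$ we
have $\cE[\varphi,\chi]=\pi\int sf'$, which is not continuous in $f$ for the $L^2$ norm.

The change of measure may also be necessary. Take
$Z=-x|x|^{-2}\big|\log|x|\big|^{-3/4}$ near $0$, which is square integrable. Let $\varphi$
equal $1$ for $|x|\leq r^2$, equal $0$ for $|x|\geq r$, and be affine in $\log|x|$ in
between. Then $\|\varphi\|_m^2\leq\pi r^2$, while
$$\cB[\varphi,\varphi]\leq3\pi|\log r|^{-1}-\pi(2|\log r|)^{-3/4}.$$
After smoothing $\varphi$ and letting $r\to0$, we see that $\cB$ is not lower bounded in
$L^2(m)$.

\head{II.3. Condition (S) cannot be dropped from Theorem 2.}
This example is of the kind studied by Goldys, Gozzi and van Neerven [4]; see [12] for
positive results on closability for invariant measures. Let $W$ be a two-sided Brownian
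motion. Put $Y=(W_s)_{s\leq0}$ and
$Y_\varepsilon=(W_{s+\varepsilon}-W_\varepsilon)_{s\leq0}$. They have the same law, so
$\ell=0$.

Write $Y(f)=\int_{-\infty}^0f\,dY$ for $f\in C_c^\infty((-\infty,0])$, and let $\cD$ consist
of the real trigonometric polynomials in these variables. Conditioning on $Y$ gives
$({\rm H}_0)$ at speed $1/\varepsilon$, with
$$A[e^{iY(f)}]=\big(-iY(f')-\tfrac12f(0)^2\big)e^{iY(f)}.$$
Choose $f_k(0)=1$ and $\|f_k\|_{L^2}\to0$. Then $\varphi_k=\sin Y(f_k)$ tends to $0$ in
$L^2(m)$ and $\cE[\varphi_k]\to\frac12$, while
$$\cE[\varphi_k-\varphi_p]=\tfrac12\EE\big[(\cos Y(f_k)-\cos Y(f_p))^2\big]\to0.$$
So $\cE$ is not closable in $L^2(m)$.

\head{II.4. A singular reference measure may be needed.}
Let $Y$ be uniform on $[0,1]$. Independently of $Y$, let $Y_n=0$ with probability $1/n$,
and $Y_n=Y$ otherwise. With $\cD=C[0,1]$, $\alpha_n=n$ and $\theta=0$, we get
$A[\varphi]=\varphi(0)-\varphi$. Condition (S) holds and $m+\delta_0$ is adapted. But
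$\cE[\varphi]=\frac12\int(\varphi-\varphi(0))^2dm$ is not closable in $L^2(m)$, as the
functions $(1-kx)^+$ show. So Theorem 2 b) needs some hypothesis such as (M) or (Loc).

\bigskip\noindent{\Large\sf III. Conclusive comments.}

\medskip
For Dirichlet forms the answer is complete. Each of the bias operators, when it exists,
yields a semi-Dirichlet form exactly under (S). If the error is local or satisfies (M), the
only price of the lack of symmetry is to replace the law of $Y$ by an equivalent finite
measure, which amounts to a change of time.

For semigroups the answer is not complete. Condition (S) is not necessary in Theorem 3: it
fails in example II.3, where $\varepsilon\mapsto Y_\varepsilon$ is itself a stationary
Markov process. We have not been able to decide whether $({\rm H}_\theta)$ and $\ell=0$
alone imply that $A$ extends to the generator of a Markov semigroup preserving $m$. By
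Theorem 1, such a semigroup cannot be obtained by closing $\cB$ as a sectorial form when (S)
fails.

\bigskip
\begin{center}{\small REFERENCES}\end{center}
{\small\parindent0pt\parskip2pt

[1] {\sc Bouleau, N.} ``When and how an error yields a Dirichlet form'' {\it J. Funct.
Anal.} 240 (2006); arXiv:math/0610389.

[2] {\sc Fitzsimmons, P.J.} ``Hardy's inequality for Dirichlet forms'' {\it J. Math. Anal.
Appl.} 250 (2000).

[3] {\sc Fukushima, M., Uemura, T.} ``Jump-type Hunt processes generated by lower bounded
semi-Dirichlet forms'' {\it Ann. Probab.} 40 (2012).

[4] {\sc Goldys, B., Gozzi, F., van Neerven, J.} ``On closability of directional
gradients'' {\it Potential Anal.} 18 (2003).

[5] {\sc Hinz, M.} ``Sup-norm-closable bilinear forms and Lagrangians'' arXiv:1407.1301.

[6] {\sc Krivine, J.-L.} ``Constantes de Grothendieck et fonctions de type positif sur les
sph\`eres'' {\it Adv. Math.} 31 (1979).

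[7] {\sc Lee, H., Stannat, W., Trutnau, G.} {\it Analytic theory of It\^o-stochastic
differential equations with non-smooth coefficients}, arXiv:2012.14410.

[8] {\sc Ma, Z.-M., R\"ockner, M.} {\it Introduction to the Theory of (Non-Symmetric)
Dirichlet Forms}, Springer, 1992.

[9] {\sc Mokobodzki, G.} ``Fermabilit\'e des formes de Dirichlet et in\'egalit\'e de type
Poincar\'e'' {\it Potential Anal.} 4 (1995).

[10] {\sc Oshima, Y.} {\it Semi-Dirichlet Forms and Markov Processes}, De Gruyter, 2013.

[11] {\sc Pisier, G.} ``Grothendieck's theorem, past and present'' {\it Bull. Amer. Math.
Soc.} 49 (2012).

[12] {\sc R\"ockner, M., Wang, F.-Y.} ``Closability of quadratic forms associated to
invariant probability measures of SPDEs'' arXiv:1607.02563.

[13] {\sc Schilling, R.L., Wang, J.} ``Lower bounded semi-Dirichlet forms associated with
L\'evy type operators'' in {\it Festschrift Masatoshi Fukushima}, World Scientific, 2015.

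[14] {\sc Stannat, W.} ``(Nonsymmetric) Dirichlet operators on $L^1$: existence, uniqueness
and associated Markov processes'' {\it Ann. Scuola Norm. Sup. Pisa} 28 (1999).
}
\end{document}
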